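# A short proof of the Jaramillo–Nualart theorem on eigenvalue collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaramillo and Nualart found the threshold at which the eigenvalues of a real symmetric or complex Hermitian Gaussian random field begin to collide. We prove their theorem from one block-matrix formula, a union bound and a second-moment estimate. The proof uses no hitting-probability theorem, capacity, Hausdorff measure or eigenvector perturbation theory. It also removes the restriction on the initial matrix from their almost sure result for fractional Brownian motion.

## 1. Introduction

### The theorem

Let $I=\prod_{j=1}^r[a_j,b_j]\subset\mathbb R_+^r$ with $a_j<b_j$, and let $H_1,\dots,H_r\in(0,1)$. Put
$$
\Delta(s,t)=\max_j|s_j-t_j|^{H_j},\qquad Q=\sum_{j=1}^r\frac1{H_j}.
$$
Then $\Delta$ is a metric on $I$. The letters $c,C$ denote positive finite constants that may change from line to line.

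Let $\xi$ be a centered real Gaussian field such that, for all $s,t\in I$,
$$
\operatorname{Var}\xi(t)\ge c,\qquad \mathbb E(\xi(s)-\xi(t))^2\le C\Delta(s,t)^2, \tag{H1}
$$
$$
\operatorname{Var}\big(\xi(t)\mid\xi(s)\big)\ge c\,\Delta(s,t)^2. \tag{H2}
$$
These are the hypotheses of [JN]. Their additional lower bound on increments follows from (H2). As usual we take the continuous version of $\xi$, which exists by Kolmogorov's criterion.

Fix $d\ge2$. Let $\mathbb F=\mathbb R$ if $\beta=1$ and $\mathbb F=\mathbb C$ if $\beta=2$. Let $\mathrm{Herm}_d$ be the real vector space of self-adjoint $d\times d$ matrices over $\mathbb F$, and let $e_1,\dots,e_n$ be **any** basis of it. For $A\in\mathrm{Herm}_d$ and independent copies $\xi_1,\dots,\xi_n$ of $\xi$, set
$$
X(t)=\sum_{i=1}^n\xi_i(t)e_i,\qquad Y(t)=A+X(t).
$$
The symmetric and Hermitian processes of [JN] correspond to the usual entrywise basis, with the diagonal elements suitably scaled. Call $t$ a *collision time* if $Y(t)$ has a repeated eigenvalue.

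**Theorem 1** ([JN, Theorem 2.1]).

(i) *If $Q<\beta+1$, then almost surely $I$ contains no collision time.*

(ii) *If $Q>\beta+1$, then with positive probability $I$ contains a collision time.*

If some side of $I$ has length zero, that coordinate must be left out of $Q$ in (ii). The proof of (i) applies to such boxes unchanged.

### Previous work

Non-collision for Brownian entries goes back to Dyson [D], and McKean [M, §4.9] treated it as a hitting problem. Nualart and Pérez-Abreu [NP] proved non-collision for real symmetric fractional Brownian matrices with $H>1/2$.

The proof of Theorem 1 in [JN] has two parts.

- The geometric part establishes, in a precise form, the count of von Neumann and Wigner [vNW]: matrices with a repeated eigenvalue have codimension $\beta+1$. It takes three lemmas and four propositions, using charts on Stiefel manifolds, Gram–Schmidt completion, contour integrals for eigenprojections, and a separate treatment of complex phases.
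- The probabilistic part quotes the theorem of Biermé, Lacaux and Xiao [BLX], which bounds hitting probabilities by capacity and Hausdorff measure. It also uses the relation between capacity and Hausdorff dimension.

Song, Xiao and Yuan [SXY] extended this argument to $k$-fold collisions and found the dimension of the set of collision times. Lee, Song, Xiao and Yuan [LSXY] settled the critical case under further assumptions on $\xi$, by a random covering argument. Yuan [Y] treated several simultaneous collisions using quotients of Lie groups. All proofs of Theorem 1 that I know combine a geometric analysis with a general hitting theorem.

### What is new

The contribution is the proof in Section 2, which replaces both parts and treats $\beta=1,2$ together. There are two simplifications.

1. **Nothing is diagonalized.** A matrix with a repeated eigenvalue is a scalar matrix plus a matrix of rank at most $d-2$. Up to a permutation of coordinates, one cubic polynomial parametrizes all such matrices.
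2. **Conditioning replaces potential theory.** The image of this polynomial contains a graph of codimension $\beta+1$. Once the other coordinates are fixed, a $(\beta+1)$-dimensional field has to hit a moving point. For this, the supremum of the two-point density is a sufficient bound. No measure of finite energy or Riesz-kernel estimate is needed.

The ingredients are classical. The factorization is the standard chart for matrices of low rank. Chaining and the moment methods are standard for Gaussian fields; see [K]. That hitting lower bounds survive a drift is familiar for Brownian motion; see [PS].

Section 3 contains two by-products, which are not needed for Theorem 1. One of them, Theorem 3, strengthens [JN, Corollary 2.2] and is new to my knowledge. The critical case $Q=\beta+1$ is not part of Theorem 1 and is not treated here.

## 2. Proof of Theorem 1

Put $m=\beta+1$, and let $\mathcal D\subset\mathrm{Herm}_d$ be the closed set of matrices with a repeated eigenvalue. Identify $\mathrm{Herm}_d$ with Euclidean space $\mathbb R^n$ through the basis $(e_i)$, so that $X=(\xi_1,\dots,\xi_n)$. We must decide whether $X(I)$ meets $\mathcal D-A$.

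By (H1), $c\le\operatorname{Var}\xi(t)\le C$ on $I$. Hence, uniformly in $t\in I$, the density of $X(t)$ is bounded above on $\mathbb R^n$ and bounded away from zero on each bounded set.

### 2.1. The parametrization

Write $\mathbf 1$ for an identity matrix of the appropriate size. For $\lambda\in\mathbb R$, $L\in\mathbb F^{2\times(d-2)}$ and $B\in\mathrm{Herm}_{d-2}$, define
$$
\Phi(\lambda,L,B)=\lambda\mathbf 1+\begin{pmatrix}L\\ \mathbf 1\end{pmatrix}B\begin{pmatrix}L\\ \mathbf 1\end{pmatrix}^{*}
=\lambda\mathbf 1+\begin{pmatrix}LBL^*&LB\\ BL^*&B\end{pmatrix}.
$$
When $d=2$, this means $\Phi(\lambda)=\lambda\mathbf 1$.

Compared with a general element of $\mathrm{Herm}_d$, the $\beta+2$ real parameters of the upper left $2\times2$ block have been replaced by the single parameter $\lambda$. So $\Phi$ is a polynomial map $\mathbb R^{n-m}\to\mathbb R^n$.

**Lemma 2.** *A matrix lies in $\mathcal D$ if and only if some conjugate of it by a permutation matrix lies in the image of $\Phi$.*

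*Proof.* The matrix $\Phi(\lambda,L,B)-\lambda\mathbf 1$ has rank at most $d-2$, so $\lambda$ is a repeated eigenvalue of $\Phi(\lambda,L,B)$.

Conversely, let $\lambda$ be a repeated eigenvalue of $M$, and put $N=M-\lambda\mathbf 1$. The range of $N$ lies in the column space of some $d\times(d-2)$ matrix $P$ of rank $d-2$. Permute coordinates so that the last $d-2$ rows of $P$ form an invertible block. Multiplying $P$ on the right by the inverse of that block, we may assume $P=\binom{L}{\mathbf 1}$.

Let $J=(0\ \ \mathbf 1)$, so that $JP=\mathbf 1$. Then $PJ$ fixes the column space of $P$, so $N=PJN$. Taking adjoints gives $N=NJ^*P^*$. Therefore $N=P(JNJ^*)P^*$, that is, $M=\Phi(\lambda,L,JNJ^*)$. ∎

### 2.2. No collisions when $Q<m$

By Lemma 2, $\mathcal D-A$ is a countable union of Lipschitz images of the cube $[0,1]^{n-m}$. It suffices to show that $X(I)$ almost surely misses one such image $K$.

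For $0<\varepsilon\le1$, the set $K$ is covered by $C\varepsilon^{-(n-m)}$ balls of radius $\varepsilon$. Its $\varepsilon$-neighborhood therefore has volume at most $C\varepsilon^m$, and
$$
\mathbb P\big(\operatorname{dist}(X(t),K)\le\varepsilon\big)\le C\varepsilon^m\qquad(t\in I). \tag{1}
$$

Choose grids $T_\ell\subset I$ with at most $C2^{\ell Q}$ points such that every $t\in I$ has some $t_\ell\in T_\ell$ with $\Delta(t,t_\ell)\le2^{-\ell}$. A mesh of $2^{-\ell/H_j}$ in direction $j$ will do. Consider the two statements:

- (a) $|X(s)-X(s')|\le\ell2^{-\ell}$ for all $s\in T_\ell$ and $s'\in T_{\ell+1}$ with $\Delta(s,s')\le2^{1-\ell}$.
- (b) $\operatorname{dist}(X(s),K)>4\ell2^{-\ell}$ for all $s\in T_\ell$.

By (H1) and the Gaussian tail bound, (a) fails with probability at most $C4^{\ell Q}e^{-c\ell^2}$. By (1), (b) fails with probability at most $C\ell^m2^{-\ell(m-Q)}$. Both bounds are summable in $\ell$. By the Borel–Cantelli lemma, almost surely (a) and (b) hold for all large $\ell$.

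For large $\ell$ and every $t\in I$, continuity and (a) then give
$$
|X(t)-X(t_\ell)|\le\sum_{i\ge\ell}|X(t_{i+1})-X(t_i)|\le\sum_{i\ge\ell}i2^{-i}\le4\ell2^{-\ell}.
$$
By (b), $X(t)\notin K$. This proves (i). ∎

### 2.3. Collisions when $Q>m$

**The set $\mathcal D-A$ contains a graph.** The derivative of $\Phi$ at $(0,0,\mathbf 1)$ is the injective map
$$
(\lambda,L,B)\longmapsto\begin{pmatrix}\lambda\mathbf 1&L\\ L^*&\lambda\mathbf 1+B\end{pmatrix}. \tag{2}
$$
Reorder the basis $(e_i)$ so that the first $n-m$ rows of this Jacobian are independent, and write $\Phi-A=(\Phi_1,\Phi_2)\in\mathbb R^{n-m}\times\mathbb R^m$. By the inverse function theorem, $\Phi_1$ has a continuous right inverse $h$ on a closed ball $U$ of positive radius. Thus $\mathcal D-A$ contains the graph of the continuous function $g=\Phi_2\circ h:U\to\mathbb R^m$.

**The field hits this graph.** Split $X=(W,Z)\in\mathbb R^{n-m}\times\mathbb R^m$ in the same way. The fields $W$ and $Z$ are independent. For $0<\varepsilon\le1$ put
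$$
\Gamma_\varepsilon=\{(w,z):w\in U,\ |z-g(w)|\le\varepsilon\},\qquad
S_\varepsilon=\operatorname{Leb}\{t\in I:X(t)\in\Gamma_\varepsilon\}.
$$
The sets $\Gamma_\varepsilon$ have volume $c\varepsilon^m$ and lie in a fixed bounded set. Hence
$$
\mathbb ES_\varepsilon\ge c\varepsilon^m.
$$

For $s\ne t$, the covariance matrix of $(\xi(s),\xi(t))$ has determinant
$$
\operatorname{Var}\xi(s)\cdot\operatorname{Var}\big(\xi(t)\mid\xi(s)\big)\ge c\Delta(s,t)^2.
$$
The vector $(Z(s),Z(t))$ consists of $m$ independent such pairs, so its density is at most $C\Delta(s,t)^{-m}$. Given $W$, the event $X(s),X(t)\in\Gamma_\varepsilon$ is either impossible or confines $Z(s)$ and $Z(t)$ to two prescribed balls of radius $\varepsilon$. Therefore
$$
\mathbb P\big(X(s),X(t)\in\Gamma_\varepsilon\big)\le C\varepsilon^{2m}\Delta(s,t)^{-m}
\le C\varepsilon^{2m}\prod_{j=1}^r|s_j-t_j|^{-m/Q}.
$$
The last step uses $\prod_j|s_j-t_j|\le\prod_j\Delta(s,t)^{1/H_j}=\Delta(s,t)^Q$.

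Since $m/Q<1$, the product is integrable over $I\times I$, so $\mathbb ES_\varepsilon^2\le C\varepsilon^{2m}$. By the Cauchy–Schwarz inequality,
$$
\mathbb P\big(X(I)\cap\Gamma_\varepsilon\ne\emptyset\big)\ge\mathbb P(S_\varepsilon>0)\ge\frac{(\mathbb ES_\varepsilon)^2}{\mathbb ES_\varepsilon^2}\ge c, \tag{3}
$$
with $c$ independent of $\varepsilon$.

The sets $X(I)$ and $\Gamma_\varepsilon$ are compact. So, as $\varepsilon\downarrow0$, the events on the left of (3) decrease to the event that $X(I)$ meets the graph of $g$. That event has probability at least $c$. This proves (ii) and completes the proof of Theorem 1. ∎

## 3. Two by-products

### 3.1. Collisions of $k$ eigenvalues

Let $2\le k\le d$, and let $\mathcal D$ instead be the set of matrices with an eigenvalue of multiplicity at least $k$. Replace the block sizes $2$ and $d-2$ by $k$ and $d-k$. Section 2 then applies word for word with
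$$
m=\dim\mathrm{Herm}_k-1=k-1+\beta\,\frac{k(k-1)}2.
$$
This gives the thresholds of [SXY], namely $(k+2)(k-1)/2$ for $\beta=1$ and $k^2-1$ for $\beta=2$.

### 3.2. Fractional Brownian motion

Return to $k=2$. Let $\xi$ be fractional Brownian motion with Hurst index $H$, so that $Q=1/H$.

Both hypotheses hold on $[a,b]$ when $0<a<b$. Condition (H1) is clear. For $a\le s<t\le b$, the covariance determinant of $(\xi(s),\xi(t))$ is
$$
\tfrac14\big[(t-s)^{2H}-(t^H-s^H)^2\big]\big[(t^H+s^H)^2-(t-s)^{2H}\big].
$$
The second bracket is at least $a^{2H}$. The first is at least $c(t-s)^{2H}$, because
$$
t^H-s^H\le t^{H-1}(t-s)\le(1-a/b)^{1-H}(t-s)^H.
$$
Dividing the determinant by either variance gives (H2).

Theorem 1 therefore gives the threshold $H=1/(\beta+1)$ of [JN, Corollary 2.2]. That corollary also states that, below the threshold, a collision at some positive time is almost sure if $A=0$ or if $A$ has exactly $d-1$ distinct eigenvalues. In fact no condition on $A$ is needed.

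**Theorem 3.** *Let $H<1/(\beta+1)$ and let $A\in\mathrm{Herm}_d$ be arbitrary.*

(a) *Almost surely there are arbitrarily large collision times.*

(b) *The probability that there are arbitrarily small positive collision times is $1$ if $A\in\mathcal D$, and $0$ otherwise.*

*Proof.* As in [JN], we combine scaling with a zero–one law. Since $\mathcal D$ is a cone, self-similarity gives
$$
p(T):=\mathbb P\big([T,2T]\text{ contains a collision time}\big)
=\mathbb P\big(X([1,2])\text{ meets }\mathcal D-T^{-H}A\big).
$$

*Step 1: a uniform bound.* The constant in (3) depends on $g$ only through $U$ and an upper bound for $|g|$. Suppose that $\Psi_u:\mathbb R^{n-m}\to\mathbb R^n$ is jointly polynomial in its argument and a finite-dimensional parameter $u$. Suppose also that $\Psi_{u_0}$ has injective derivative at some point.

Construct the graph as in §2.3, using the inverse function theorem with parameters. For $u$ near $u_0$, the image of $\Psi_u$ then contains the graph of a function $g_u$ on a fixed closed ball $U$. Moreover, $g_u(w)$ is jointly continuous in $(u,w)$, hence uniformly bounded for $u$ near $u_0$. For these $u$, the set $X([1,2])$ therefore meets the image of $\Psi_u$ with probability bounded away from zero.

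*Step 2: large times.* Apply Step 1 to $\Psi_u=\Phi-uA$, with $u=T^{-H}\to0$. This gives $\liminf_{T\to\infty}p(T)>0$.

*Step 3: small times.* If $A\notin\mathcal D$, then (b) follows from continuity of $Y$ at $0$.

Let $A\in\mathcal D$. Subtracting a scalar matrix does not affect collisions, and an orthogonal or unitary conjugation only changes the basis $(e_i)$. We may therefore assume $A=\operatorname{diag}(0,0,A')$ with $A'$ real and diagonal.

For small $T$, the diagonal matrix $G=(\mathbf 1+T^{-H}A')^{-1}$ exists. As $T\to0$ it converges to the orthogonal projection onto $\ker A'$. The map
$$
\Psi_G(\lambda,L,B):=\Phi(\lambda,LG,G^{-1}+B)-T^{-H}A
=\lambda\mathbf 1+\begin{pmatrix}L(G+GBG)L^*&L(\mathbf 1+GB)\\ (\mathbf 1+BG)L^*&\mathbf 1+B\end{pmatrix}
$$
takes values in $\mathcal D-T^{-H}A$. The last expression is polynomial in $(G,\lambda,L,B)$. For every real diagonal $G$, including the limit, its derivative at $(\lambda,L,B)=0$ is the injective map (2). Step 1 gives $\liminf_{T\to0}p(T)>0$.

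*Step 4: the zero–one law.* By Steps 2 and 3 and the reverse Fatou lemma, the event in (a) has positive probability, and so does the event in (b) when $A\in\mathcal D$. These events belong respectively to
$$
\bigcap_{T>0}\sigma\big(X(t):t\ge T\big)\qquad\text{and}\qquad\bigcap_{T>0}\sigma\big(X(t):t\le T\big).
$$

Fractional Brownian motion can be realized as $\int_0^tK_H(t,s)\,db(s)$, with a deterministic kernel $K_H$ and a standard Brownian motion $b$ [DU]. Thus $X$ can be taken adapted to an $n$-dimensional Brownian filtration, and the second $\sigma$-field is trivial by Blumenthal's law.

A comparison of covariances shows that $(t^{2H}X(1/t))_{t>0}$ has the same law as $(X(t))_{t>0}$. So the first $\sigma$-field is trivial too. Both events therefore have probability one. ∎
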